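\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\mathrm{phys}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\vis}{\mathrm{vis}}
\DeclareMathOperator{\vol}{vol}

\title{The distance to the nearest hole in the visible points\\ of almost every cut-and-project set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
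Erd\H{o}s showed that the nearest square of side $T$ with no visible point of $\Z^2$ lies at a distance between $\exp(cT\log T)$ and $\exp(CT^2\log T)$ from the origin. Shamir proved bounds with the same gap for certain cut-and-project sets. We close the gap for almost every cut-and-project set, in every dimension $d\ge2$ and codimension $m\ge1$: the logarithm of the distance is asymptotic to $(d+m-1)\theta\,T^d\log T$, where $\theta$ is the density of the visible points. For $\Z^d$ itself we show that $T^d\log T$ is the true order along almost every ray, and we find the constant when $d\ge3$. The lower bounds rest on a count of holes that goes beyond the range of the Chinese remainder theorem.
\end{abstract}

\section{Introduction}

Fix $d\ge2$ and $m\ge1$, put $n=d+m$, and let $\pi_\ph$ and $\pi_\inn$ be the projections of $\R^n=\R^d\times\R^m$ onto its factors. By a \emph{window} we mean a bounded Jordan measurable set $\cW\subset\R^m$ with nonempty interior. A window and a lattice $\cL_g=g\Z^n$, $g\in GL_n(\R)$, define the \emph{cut-and-project set}
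\[
\Lambda(\cW,\cL_g)=\{\pi_\ph(v): v\in\cL_g,\ \pi_\inn(v)\in\cW\}.
\]
We write $\mu$ for Haar measure on $GL_n(\R)$.

A nonzero point $x$ of a locally finite set $\cP\subset\R^d$ is \emph{visible} if $tx\notin\cP$ for all $0<t<1$. The visible points form the set $\cP_\vis$, and $\theta(\cP_\vis)$ denotes their asymptotic density. Marklof and Str\"ombergsson \cite{MS} proved that this density exists and is positive for cut-and-project sets. Let $D_0=[0,1]^d$. We call $y\in\R^d$ a \emph{$T$-hole} of $\cP_\vis$ if
\[
(y+TD_0)\cap\cP_\vis=\emptyset .
\]
Our subject is the distance from the origin to the first $T$-hole.

The question goes back to Erd\H{o}s \cite{Erdos}. He proved that the logarithm of this distance for $\Z^2_\vis$ lies between $cT\log T$ and $(2+o(1))T^2\log T$, and remarked that a sharp estimate seems difficult. Later work, such as that of Laishram and Luca \cite{LL}, concerns the constants and leaves these two orders unchanged; see \cite{GMN} for computations. Gringlaz, Kumar and Weiss \cite{GKW} proved that the visible points of irreducible cut-and-project sets with star-shaped windows have $T$-holes for every $T$. For lattices coming from certain real quadratic fields, Shamir \cite[Section 5]{Shamir} placed the logarithm of the distance between constant multiples of $T^{d-1}\log T$ and $T^d\log T$, and pointed out that the factor $T$ between the bounds has not been removed even for $\Z^2$. As far as we know, the true order was not known for any lattice or cut-and-project set.

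We find an asymptotic formula for almost every lattice. Call a window \emph{tame} if it is star-shaped with respect to the origin, or if for some $\alpha>0$ the $r$-neighbourhood of its boundary has volume $O(r^\alpha)$ as $r\to0$. Convex windows, polytopes, annuli, and all windows whose boundary has upper box dimension less than $m$ are tame.

\begin{thm}\label{thm:generic}
For $\mu$-a.e.\ $g\in GL_n(\R)$ the following holds for every tame window $\cW$. Let $\Lambda=\Lambda(\cW,\cL_g)$, and let $\rho(T)$ be the infimum of the norms of the $T$-holes of $\Lambda_\vis$. Then, as $T\to\infty$,
\[
\rho(T)=\exp\Big(\big(n-1+o(1)\big)\,\theta(\Lambda_\vis)\,T^d\log T\Big).
\]
The lower bound holds for every window, tame or not.
\end{thm}

\begin{rmk}
The constant is explicit, by the formula \eqref{eq:density} of Shamir. For star-shaped $\cW$ it equals $(n-1)\vol(\cW)/(\zeta(n)|\det g|)$.
\end{rmk}

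We next turn to the setting of Erd\H{o}s. For a unit vector $\omega\in\R^d$, let $\rho_\omega(T)$ be the infimum of the $t>0$ for which $t\omega$ is a $T$-hole of $\Z^d_\vis$. In almost every direction, it is Erd\H{o}s's upper bound that has the correct order.

\begin{thm}\label{thm:ray}
For almost every unit vector $\omega\in\R^d$ the following holds as $T\to\infty$.
\begin{enumerate}
\item[(1)] If $d\ge3$, then $\log\rho_\omega(T)\sim\frac{d(d-1)}{\zeta(d)}\,T^d\log T$.
\item[(2)] If $d=2$, then
$\big(\frac{12}{\pi^2}-o(1)\big)T^2\log T\le\log\rho_\omega(T)\le\big(\frac{18}{\pi^2}+o(1)\big)T^2\log T$.
\end{enumerate}
\end{thm}

\begin{rmk}
Let $T(y)$ be the supremum of the $T$ for which $y$ is a $T$-hole of $\Z^2_\vis$. The bound of Erd\H{o}s is $T(t\omega)\ll\log t/\log\log t$. Part (2) gives, for almost every $\omega$,
\[
\frac\pi3\le\limsup_{t\to\infty}\frac{T(t\omega)}{\sqrt{\log t/\log\log t}}\le\frac{\pi}{\sqrt6}.
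\]
\end{rmk}

The lower bounds in both theorems come from one counting result, Theorem~\ref{thm:count}. For $\Z^d$ it leads to the following.

\begin{thm}\label{thm:number}
Let $H(R,T)$ be the number of $T$-holes of $\Z^d_\vis$ in $\Z^d\cap[-R,R]^d$, and put $R_T=\exp\big(\frac d{\zeta(d)}T^d\log T\big)$. Fix $a>0$.
\begin{enumerate}
\item[(1)] If $a<1$ and $T$ is large, then $H(R,T)\le R\,e^{-\sqrt T}$ for all $1\le R\le R_T^a$.
\item[(2)] If $a>1$, then $H(R_T^a,T)=R_T^{ad-d+1+o(1)}$.
\end{enumerate}
\end{thm}

\begin{rmk}
The density of large holes, that is, the limit $R\to\infty$ with $T$ fixed, is studied by Cellarosi \cite{Cell} for power-free lattice points in general, and we claim nothing new about it. What we need is the opposite range, part (1), where $R$ is smaller than the modulus of the congruences that create a hole.
\end{rmk}

\begin{rmk}
We do not find the nearest hole of $\Z^d_\vis$ among \emph{all} directions, and Theorem~\ref{thm:generic} does not apply to any prescribed lattice, such as one coming from a number field. Those problems remain open. Putting $m=0$ in Theorem~\ref{thm:generic} suggests that the answer for $\Z^d$ is $R_T^{1-1/d+o(1)}$.
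\end{rmk}

Let us describe the proofs. As Erd\H{o}s observed, small primes cannot hide the points of a hole by themselves, so many of these points need a large prime each. A hole of norm at most $R$ is determined by any set of its primes with product above $2R$, together with their positions. Choosing such a set at random shows that there are at most about $R$ holes in the range of Theorem~\ref{thm:number}(1). This is a form of the Singleton bound for Chinese remainder codes (see \cite{GRS} for these codes). It falls just short when $m=1$, and for $\Z^2$. In Section~\ref{sec:count} we get past it in two ways. Primes of moderate size are too sparse to create so many holes. For larger primes, the solutions of the congruences equidistribute on average. The latter phenomenon is akin to the theorems of Hooley \cite{Hooley} and of Kowalski and Soundararajan \cite{KS}, and we detect it with Vinogradov's bilinear estimate.

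For the upper bounds, the single residue class used in \cite{Erdos,GKW,Shamir} gives too large a constant. We use all assignments of primes to points at once, and show that a typical strip or ray meets one of the resulting classes early. This is done for cut-and-project sets in Section~\ref{sec:generic}, and for rays in Section~\ref{sec:Zd}.

\section{Counting points with many large primes nearby}\label{sec:count}

\subsection{Notations}

We write $|\cdot|$ for the maximum norm and its operator norm, $\|\cdot\|$ for the Euclidean norm, and $e(t)=e^{2\pi it}$. The letter $p$ denotes a prime. An integer divides a vector if it divides each coordinate. Implied constants may depend on whatever is kept fixed as $N$ or $T$ tends to infinity. We put $(M)_k=M(M-1)\cdots(M-k+1)$, so that $(M)_k\ge(M/e)^k$ for $k\le M$. The Fej\'er kernel $\cF_H(t)=\sum_{|h|<H}(1-|h|/H)e(ht)$ satisfies
\begin{equation}\label{eq:fejer}
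0\le\cF_H(t)\ll\frac{H}{(1+H|t|)^2}\quad(|t|\le\tfrac12),\qquad
\cF_H(t)\ge\frac H3\quad(|t|\le\tfrac1{2H}).
\end{equation}

In this section $n\ge2$ is any fixed integer, $N$ is a large integer, and
\[
L=\lceil N^{1/n}\log^2N\rceil .
\]

\begin{defn}
A \emph{pattern of size $N$} is a set $S\subset\Z^n$ of $N$ points such that $\gamma^{-1}S\subset[-L,L]^n$ for some $\gamma\in GL_n(\Z)$ with $|\gamma|,|\gamma^{-1}|\le N$.

For $0<\eps<1$ put $\eta=\eps/200$. We denote by $\cX_\eps(S)$ the set of $x\in\Z^n$ such that, for at least $(1-\eta)N$ points $s\in S$, the vector $x+s$ is nonzero and divisible by a prime larger than $N$.
\end{defn}

Since $2L<N$, the points of a pattern are distinct modulo every prime $p>N$.

\begin{thm}\label{thm:count}
Fix $0<\eps<1$. If $N$ is large, $S$ is a pattern of size $N$, and $1\le R\le\exp(N\log^2N)$, then
\[
\#\{x\in\cX_\eps(S):|x|\le R\}\le\Big(R+R^nN^{-(1-\eps)(n-1)N}\Big)\exp(-N^{1/3}).
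\]
\end{thm}

\subsection{Reduction to a single cube}

Applying $\gamma^{-1}$ multiplies $R$ by at most $N$. So we may assume that $S\subset[-L,L]^n$, provided that we allow $R\le\exp(N\log^3N)$ and obtain the factor $O(\exp(-N^{2/5}))$ in place of $\exp(-N^{1/3})$. We may also assume that the set being counted is nonempty. Put
\[
B=\min\big(R,N^{(1-\eps)N}\big),\qquad \ell=\log B.
\]
Cover $[-R,R]^n$ by $O((R/B)^n)$ cubes of side $B$, and let $\cC$ be one of them. Let $\cX_0$ be the set of $x\in\cX_\eps(S)\cap\cC$ with $|x|\le R$. It suffices to prove
\begin{equation}\label{eq:goal}
\#\cX_0\le B\exp(-N^{2/5}).
\end{equation}

For each $x\in\cX_\eps(S)$ with $|x|\le R$, choose a list of at least $(1-\eta)N$ pairs $(s,p)$, with distinct $s\in S$, such that $x+s\ne0$, $p>N$ and $p\mid x+s$. The primes in the list are distinct. As in \cite{Erdos}, each of them divides the product of the nonzero numbers among $x_i+t$, where $1\le i\le n$ and $|t|\le L$. Hence, summing over the list,
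\[
\tfrac12N\log N\le\sum\log p\le n(2L+1)\log(R+L).
\]
Now $L\le N^{1/2+o(1)}$ and $\log R\le N^{o(1)}\ell$. It follows that
\begin{equation}\label{eq:liouville}
N^{1/2-o(1)}\le\ell\le N\log N,\qquad \sum\log p\le\ell N^{1/2+o(1)}.
\end{equation}
In particular only $o(N)$ pairs have $\log p>\ell N^{-0.495}$. We delete these. The remaining pairs will be called \emph{the pairs of $x$}, and their primes \emph{the primes of $x$}. There are at least $(1-2\eta)N$ of them, and they satisfy
\begin{equation}\label{eq:primesize}
\log p\le\ell N^{-0.495}\le N^{0.51}.
\end{equation}

\subsection{Primes from a sparse range}

The treatment of the last prime in the next proof is borrowed from Ekedahl's sieve \cite{Ekedahl}.

\begin{lem}\label{lem:sparse}
Let $N\le P_0\le P_1$, put $k_1=\ell/\log P_0$, and let $M$ be an integer with $k_1<M\le N$. Suppose that
\[
\frac{N-k_1}{M-k_1}\sum_{P_0\le p\le P_1}\frac1p\le0.95 .
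\]
Then at most $BN^3\,0.95^{\,\ell/\log P_1}$ points of $\cX_0$ have $M$ or more of their primes in $[P_0,P_1]$.
\end{lem}

\begin{proof}
Given such a point $x$, fix $M$ of these pairs and order them uniformly at random as $(s_1,p_1),(s_2,p_2),\dots$. Let $k$ be the largest index with $q=p_1\cdots p_k\le B$, and record the first $k$ pairs. We have $\ell/\log P_1-1<k\le k_1<M$. A given record of length $k$ has probability at most $1/(M)_k$.

We bound the number of $x$ that can produce a given record. Since $qp_{k+1}>B$, the point $x\in\cC$ is determined by the record and the pair $(s_{k+1},p_{k+1})$. There are at most $nN$ choices for $s_{k+1}$ and for an index $i$ with $(x+s_{k+1})_i\ne0$. The record fixes $x_i$ modulo $q$, which leaves at most $2B/q$ choices for $x_i$. Finally, $p_{k+1}$ divides $(x+s_{k+1})_i$, which leaves at most $\log(R+L)$ choices for it.

For each $x$ the probabilities add up to $1$. Hence the number of points is at most
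\[
2nNB\log(R+L)\sum_{\ell/\log P_1-1<k\le k_1}\frac{(N)_k}{(M)_k}\Big(\sum_{P_0\le p\le P_1}\frac1p\Big)^k .
\]
As $(N)_k/(M)_k\le\big((N-k_1)/(M-k_1)\big)^k$, the $k$-th term is at most $0.95^k$. The lemma follows.
\end{proof}

\subsection{Moduli larger than the cube}

Put $\beta=\eta/(8n^2)$.

\begin{defn}
Let $N^{0.495}\le k\le N$. A \emph{certificate of length $k$} is a sequence $(s_1,p_1),\dots,(s_k,p_k)$, with $s_i\in S$ and with distinct primes $p_i\in(N,e^N]$, such that
\begin{enumerate}
\item[(i)] $p_i>N^{5/2}$ for $i\le\eta k$;
\item[(ii)] $BN^{\beta k}\le p_1\cdots p_k\le BN^{\beta k}e^k$;
\item[(iii)] some $x\in\Z^n\cap\cC$ satisfies $p_i\mid x+s_i$ for all $i$.
\end{enumerate}
\end{defn}

By (ii), the point $x$ in (iii) is unique. Since the modulus exceeds the side of $\cC$, one expects (iii) to hold for only a proportion of about $N^{-n\beta k}$ of the sequences. The next lemma gives the corresponding upper bound.

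\begin{lem}\label{lem:cert}
The number $C_k$ of certificates of length $k$ is at most $BN^{k-\beta k}(\log N)^{O(k)}$.
\end{lem}

\begin{proof}
In this proof $U\lesssim V$ means $U\le(\log N)^{O(k)}V$. Note that $N^{O(1)}\lesssim1$. Put
\[
j=\lfloor\eta k/3\rfloor,\qquad M=\lfloor N^{\beta k}\rfloor,\qquad Q=p_1\cdots p_k.
\]
Among the first $3j$ pairs, move the $j$ with the smallest primes to the front, keeping the order otherwise. This map is at most $8^j$-to-one. So we may assume that $p_1,\dots,p_j$ are all smaller than each of $p_{j+1},\dots,p_{3j}$.

Fix the primes and $s_{j+1},\dots,s_k$. Let $s_1,\dots,s_j$ be independent random vectors, each the difference of two independent uniform points of $\{0,\dots,2L\}^n$. Every point of $S$ has probability $\gg L^{-n}$, and $\phi(\xi)=\E\,e(s_1\cdot\xi)$ is even and nonnegative. The solutions of the congruences in (iii) satisfy
\[
\frac xQ\equiv-\sum_{i=1}^k\frac{\overline{Q/p_i}}{p_i}\,s_i\pmod{\Z^n},
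\]
where a bar denotes an inverse modulo the denominator. If (iii) holds, this point lies in a fixed cube of side $B/Q\le1/M$ in $\R^n/\Z^n$. Majorize the cube by a translated product of Fej\'er kernels $\cF_M$, using \eqref{eq:fejer}. We find that (iii) has probability
\[
\ll M^{-n}\sum_{h\in\Z^n,\ |h|\le M}\Phi_h,\qquad
\Phi_h=\prod_{i=1}^j\phi\Big(\frac{\overline{Q/p_i}}{p_i}\,h\Big)\ge0 .
\]
Now sum over $s_{j+1},\dots,s_k$ and over the primes. Since $L^{nj}\lesssim N^j$ and $Q\lesssim BM$, we get
\begin{equation}\label{eq:Ck}
C_k\lesssim BN^kM^{1-n}\sum_{|h|\le M}\Sigma_h,\qquad
\Sigma_h=\sum_{p_1,\dots,p_k}\frac{\Phi_h}{p_1\cdots p_k}.
\end{equation}
By positivity we may extend $\Sigma_h$ to all tuples of primes in $(N,e^N]$ in which $p_1,\dots,p_j$ are distinct, larger than $N^{5/2}$, smaller than $p_{j+1},\dots,p_{3j}$, and different from $p_{3j+1},\dots,p_k$. Mertens' theorem gives $\sum_{N<p\le e^N}1/p\le\log N$, so $\Sigma_0\lesssim1$. We will show that
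\begin{equation}\label{eq:Sigma}
\Sigma_h\lesssim N^{-j/(2n)}\qquad(0<|h|\le M).
\end{equation}
As $j\ge\eta k/4$, we have $N^{-j/(2n)}\le M^{-n}$. Then \eqref{eq:Ck} gives $C_k\lesssim BN^kM^{1-n}$, which proves the lemma.

To prove \eqref{eq:Sigma}, fix all primes except $p_{j+1},\dots,p_{3j}$, and write $\Phi_h$ as an expectation over $s_1,\dots,s_j$. Fix these vectors too. Let $q$ be the product of those $p_i$, $i\le j$, that do not divide $h\cdot s_i$, and let $r$ be their number. The sum that remains is
\begin{equation}\label{eq:kloos}
\sum_{p_{j+1},\dots,p_{3j}}\frac1{p_{j+1}\cdots p_{3j}}\,e\Big(\frac{a\,\overline{p_{j+1}\cdots p_{3j}}}{q}\Big),\qquad\gcd(a,q)=1,
\end{equation}
where the primes range independently over $(\max_{i\le j}p_i,\,e^N]$. We claim that its absolute value is $\lesssim q^{-1/10}$.

This is clear if $q=1$. Otherwise fix all but $2r$ of the variables, and split the rest into two groups of $r$. For a unit $c$ modulo $q$, let $\lambda(c)$ be the sum of $1/u$ over the $r$-tuples whose product $u$ is congruent to $c$. Then $\sum_c\lambda(c)\le(\log N)^r$. Every product satisfies $q<u\le e^{N^2}$, and arises from at most $r!\le N^r\le q^{2/5}$ tuples. Therefore
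\[
\lambda(c)\le q^{2/5}\sum_{1\le t\le e^{N^2}}\frac1{tq}\le2N^2q^{-3/5}.
\]
For any unit $a'$, the Cauchy--Schwarz inequality and Parseval's identity give
\[
\Big|\sum_{c,c'}\lambda(c)\lambda(c')\,e\Big(\frac{a'\,\overline{cc'}}q\Big)\Big|\le q^{1/2}\sum_c\lambda(c)^2\le2N^2(\log N)^rq^{-1/10}.
\]
Summing trivially over the other variables in \eqref{eq:kloos} proves the claim.

By independence,
\[
\E\,q^{-1/10}\le\prod_{i\le j}\big(\Pr(p_i\mid h\cdot s_i)+N^{-1/4}\big).
\]
If $p_i\nmid h$, the probability here is at most $1/(2L+1)\le N^{-1/n}$. Since $0<|h|\le N^N$, at most $N$ primes above $N^{5/2}$ divide $h$, and their reciprocals add up to at most $N^{-3/2}$. So the sum of each factor over $p_i$, with weight $1/p_i$, is at most $3N^{-1/(2n)}\log N$. Summing trivially over $p_{3j+1},\dots,p_k$ gives \eqref{eq:Sigma}.
\end{proof}

\subsection{The count, Theorem \ref{thm:count}}

\begin{proof}[Proof of Theorem \ref{thm:count}]
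We prove \eqref{eq:goal}. Call $x\in\cX_0$ \emph{certified} if there is a probability distribution on the certificates made of pairs of $x$, under which each certificate of length $k$ has probability at most $(\log N/N)^k$. A certificate belongs to only one point. So by Lemma~\ref{lem:cert} the number of certified points is at most
\[
\sum_{N^{0.495}\le k\le N}C_k\Big(\frac{\log N}N\Big)^k\le B\exp(-N^{0.495}).
\]
By \eqref{eq:primesize}, any $k$ primes of $x$ with product at least $B$ satisfy $k\ge N^{0.495}$. Call a prime \emph{huge} if $\log p>N^{0.49}$. Every $x\in\cX_0$ falls under one of three cases.

\smallskip
\emph{Case 1: fewer than $2\eta N$ primes of $x$ exceed $N^{5/2}$.}
Apply Lemma~\ref{lem:sparse} with $P_0=N$, $P_1=N^{5/2}$ and $M=\lceil(1-4\eta)N\rceil$. Here $k_1\le(1-\eps)N$, so
\[
\frac{N-k_1}{M-k_1}\sum_{P_0\le p\le P_1}\frac1p\le\frac{\eps}{\eps-4\eta}\Big(\log\frac52+o(1)\Big)=\frac{50}{49}\log\frac52+o(1)<0.95 .
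\]
By \eqref{eq:liouville}, there are at most $B\exp(-N^{0.45})$ such points.

\smallskip
\emph{Case 2: at least $2\eta N$ primes of $x$ exceed $N^{5/2}$, and fewer than $\eta N$ are huge.}
Discard the huge primes. Fix $\lceil\eta N\rceil$ pairs with $p>N^{5/2}$ and list them in random order, followed by the other pairs in random order. Stop at the first $k$ with $p_1\cdots p_k\ge BN^{\beta k}$. Such a $k$ exists because $N^{(1-\beta)(1-3\eta)N}\ge B$. Since $\log p_k\le N^{0.49}\le k$, we obtain a certificate. Each outcome of length $k$ has probability at most $(e/(\eta N))^k$. Thus $x$ is certified.

\smallskip
\emph{Case 3: at least $\eta N$ primes of $x$ are huge.}
Now a single prime may jump over the interval in (ii), so we set aside a few primes to adjust the product. By \eqref{eq:liouville} we have $\ell\ge N^{0.98}$. By \eqref{eq:primesize}, some interval of length $N^{0.49}$ contains the logarithms of at least $\eta N^{0.98}$ huge primes of $x$. Put $t=\lceil N^{0.2}\rceil$. Let $u_1<\dots<u_t$ be the $t$ smallest of these primes, and $v_1<\dots<v_t$ the $t$ largest.

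Suppose first that $\log(v_1/u_t)\le N^{0.4}$, and put $a=\lfloor\log u_t\rfloor$. Then at least $M=\lceil N^{0.97}\rceil$ primes of $x$ lie between $P_0=e^a$ and $P_1=\exp(a+2N^{0.4})$. By Mertens' theorem, the reciprocals of all primes in this range add up to $O(N^{-0.09})$. Also $k_1\le N^{0.52}$ and $\ell/\log P_1\ge N^{0.46}$. So Lemma~\ref{lem:sparse} applies. There are at most $N$ values of $a$, and hence at most $B\exp(-N^{0.45})$ such points.

Suppose next that $\log(v_1/u_t)>N^{0.4}$. The products $w_r=v_1\cdots v_r\,u_{r+1}\cdots u_t$, for $0\le r\le t$, satisfy
\[
0<\log(w_r/w_{r-1})\le N^{0.49},\qquad\log(w_t/w_0)\ge N^{0.6},\qquad w_t<B.
\]
List the other pairs with huge primes in random order. There are at least $\eta N/2$ of them, so there is a first $l\ge1$ with $p_1\cdots p_lw_t\ge BN^{\beta(l+t)}$. Put $k=l+t$. Since $\log p_l\le N^{0.51}$, we have $p_1\cdots p_lw_0<BN^{\beta k}$. Take the least $r$ with $p_1\cdots p_lw_r\ge BN^{\beta k}$. The first $l$ pairs, followed by the $t$ pairs that make up $w_r$, form a certificate of length $k$. Each outcome has probability at most $(2e/(\eta N))^{k-t}$. This is at most $(\log N/N)^k$, because $N^t\le e^k$. Thus $x$ is certified.

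Adding the contributions gives \eqref{eq:goal}.
\end{proof}

\section{The distance of holes, with a random lattice}\label{sec:generic}

\subsection{Notations}

Here $n=d+m$ again. For $x\in\Z^n$ write $x_\ph=\pi_\ph(gx)$ and $x_\inn=\pi_\inn(gx)$. For a window $\cW$ and $k\ge1$ put
\[
\cW_k=\cW\setminus\bigcup_{i=1}^{k-1}\frac ki\cW .
\]
Then $\cW_1=\cW$, and $\cW_{k'}\subset\cW_k$ whenever $k\mid k'$. By \cite[Section 4]{Shamir}, the following hold for $\mu$-a.e.\ $g$, for all windows at once.
\begin{itemize}
\item The map $x\mapsto x_\ph$ is injective, and $\pi_\inn(\cL_g)$ is dense.
\item If $x\ne0$ and $\gcd(x)=k$, then $x_\ph\in\Lambda_\vis$ if and only if $x_\inn\in\cW_k$.
\item For every bounded Jordan measurable $V\subset\R^m$, the set $\{x_\ph:x_\inn\in V\}$ has density $\vol(V)/|\det g|$, and its subset with $\gcd(x)=k$ has density $\vol(V)/(k^n\zeta(n)|\det g|)$.
\item The density of the visible points is
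\begin{equation}\label{eq:density}
\theta:=\theta(\Lambda_\vis)=\frac1{\zeta(n)|\det g|}\sum_{k\ge1}\frac{\vol(\cW_k)}{k^n}.
\end{equation}
\end{itemize}
Since $\rho(T)$ is nondecreasing, we may restrict to integers $T$.

\begin{lem}\label{lem:pattern}
For $\mu$-a.e.\ $g$, all $c,C>0$ and all large $T$, every subset of $\{s\in\Z^n:|s_\ph|\le T,\ |s_\inn|\le C\}$ with at least $cT^d$ points is a pattern.
\end{lem}

\begin{proof}
Let $a_T=\mathrm{diag}(T^{-m/n}I_d,T^{d/n}I_m)\in SL_n(\R)$. By Siegel's mean value theorem \cite{Siegel}, the unimodular lattices $\cL$ for which $a_{2^i}\cL$ has a nonzero vector shorter than $1/i$ have measure $O(i^{-n})$. By the Borel--Cantelli lemma and rescaling, for a.e.\ $g$ all nonzero vectors of $a_T\cL_g$ have length $\gg1/\log T$.

By reduction theory, $a_T\cL_g$ has a basis whose lengths have product $O(1)$. Write its matrix as $G=a_Tg\gamma$, with $\gamma\in GL_n(\Z)$. Then $|G|\ll(\log T)^{n-1}$, and $|G^{-1}|\ll\log T$ by Cramer's rule. Hence $|\gamma^{\pm1}|\ll T(\log T)^n$, and $|\gamma^{-1}s|=|G^{-1}a_Tgs|\ll T^{d/n}\log T$ for every $s$ in the set. The subset has size $N\ge cT^d\ge cT^2$, so these bounds suffice.
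\end{proof}

\begin{defn}\label{def:A}
Let $Q=Q_N$ be the product of the first $N$ primes larger than $N$. For a pattern $S$ of size $N$, let $\cA(S)$ be the set of $x\in\Z^n$ for which there is a bijection $s\mapsto p_s$ from $S$ to these primes, with $p_s\mid x+s$ for all $s\in S$.
\end{defn}

For large $N$ these primes are at most $2N\log N\le L^n$. So $Q=N^{(1+o(1))N}$. The set $\cA(S)$ consists of exactly $N!=Q^{1+o(1)}$ residue classes modulo $Q$.

\subsection{Upper bound on the distance, Theorem \ref{thm:generic}}

\begin{prop}\label{prop:hit}
There is a constant $A=A(n)$ such that the following holds for $\mu$-a.e.\ $g$, every rational $0<\eps<1$, and all large $N$. Put $Y=N^{\eps N}$. For every pattern $S$ of size $N$, every positive integer $q\le Y$ coprime to $Q$, every $a\in\Z^n$ and every $w\in[-1,1]^m$, there is $x\in\cA(S)$ with
\[
x\equiv a\pmod q,\qquad|x_\inn-w|\le Y^{-1/2},\qquad|x|\le Q^{(n-1)/d}Y^A .
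\]
\end{prop}

Given $S$, $q$ and $a$, let $f$ be the indicator of $\{x\in\cA(S):x\equiv a\bmod q\}$, multiplied by $(qQ)^n/N!$ so that its mean is $1$. For a function on $\Z^n$ with period $qQ$, and $h\in\Z^n$, let $\widehat f(h)$ be the mean of $f(x)e(-h\cdot x/(qQ))$. We first bound $f$ by a function with a sparse spectrum.

\begin{lem}\label{lem:majorant}
There is a function $f^+\ge0$ with period $qQ$ and mean $1$ such that $f\le Kf^+$, where $K=(\log N)^{O(N)}$, and such that for all $X\ge1$,
\[
\#\{h\in\Z^n:|h|\le X,\ \widehat{f^+}(h)\ne0\}\le N^{O(1)}X^{n-1}(1+X/Q).
\]
\end{lem}

\begin{proof}
A change of variables by $\gamma$ changes $X$ by a factor $O(N)$, so assume $S\subset[-L,L]^n$. Put $H_p=\lfloor p/(2L)\rfloor$ and
\[
f^+(x)=q^n\,\mathbf 1_{x\equiv a\ (q)}\prod_{p\mid Q}\prod_{i=1}^n\cF_{H_p}(x_i/p).
\]
The mean is $1$ by the Chinese remainder theorem. On the support of $f$, each Fej\'er factor is $\gg p/L$ by \eqref{eq:fejer}. So we may take $K=O(L^n)^N/N!=(\log N)^{O(N)}$.

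If $\widehat{f^+}(h)\ne0$, then for each $p\mid Q$ the vector $h$ lies in a fixed set of at most $(p/L)^n\le p^{n-1}$ classes modulo $p$. Let $Q'$ be the largest divisor of $Q$ not exceeding $X$. Then $Q'\ge\min(Q,X/N^2)$, and the number of such $h$ with $|h|\le X$ is at most $(3X/Q')^n(Q')^{n-1}=(3X)^n/Q'$.
\end{proof}

To make up for the factor $K$, we will look in many different physical directions, and show that their contributions are orthogonal.

\begin{proof}[Proof of Proposition \ref{prop:hit}]
Write $x=(x',x'')\in\Z^d\times\Z^m$, so that $x_\inn=G_1x'+G_2x''$ for blocks $G_1,G_2$ of $g$. For a.e.\ $g$ we have $x_\inn=G_2(x''+\Theta x')$, where $\Theta=G_2^{-1}G_1\in\R^{m\times d}$. Null sets of $\Theta$ correspond to null sets of $g$. We restrict $\Theta$ to an arbitrary fixed ball.

Fix $S,q,a$, and any $w\in\R^m$. Let $A_0\ge2$ be a large constant depending only on $n$. Let $R$ be the least multiple of $qQ$ that is at least $Q^{(n-1)/d}Y^{A_0}$, and let $M=\lceil Y^{7n}\rceil$. Since $n-1\ge d$, we have $YqQ\le R\le2Q^{(n-1)/d}Y^{A_0}$. Let $U$ be the set of $\Theta$ in our ball for which no $x$ satisfies
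\[
f(x)\ne0,\qquad|x'|\le2RM^2,\qquad|x''+\Theta x'-w|\le1/Y.
\]
We will prove, uniformly in $S,q,a,w$, that
\begin{equation}\label{eq:U}
\vol(U)\le Y^{-3n}.
\end{equation}
This is enough. Indeed, there are at most $N^{O(1)}\binom{(2L+1)^n}{N}=Y^{o(1)}$ patterns of size $N$. There are at most $Y^{n+1}$ choices of $q$ and $a\bmod q$, and $Y^{m+o(1)}$ points $w\in Y^{-1}\Z^m$ with $|w|\le N$. Altogether these are at most $Y^{2n}$ choices. By the Borel--Cantelli lemma, a.e.\ $\Theta$ avoids all the corresponding sets $U$ when $N$ is large. Approximating $G_2^{-1}w$ by a point of $Y^{-1}\Z^m$ then gives the proposition, with $A=A_0+14n+1$.

\smallskip
\emph{Step 1: smooth counts.} Fix the following real functions.
\begin{itemize}
\item A smooth $\varphi\ge0$ supported in $[-1,1]^d$, whose integer translates add up to $1$. Thus $\widehat\varphi(0)=1$, and $\widehat\varphi$ vanishes on $\Z^d\setminus\{0\}$.
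\item Schwartz functions $\psi,\psi^+$ on $\R^m$ with compactly supported Fourier transforms, such that $\int\psi=1$, $|\psi|\le\psi^+$, and $\psi\le0$ outside $[-1,1]^m$. One can take $c(1\mp\|v\|^2)u(\lambda v)^2$, where $u\ne0$ is real, $\widehat u\in C_c^\infty$, and $\lambda$ is large.
\item A Schwartz function $\Omega\ge0$ on $\R^{m\times d}$ with compactly supported Fourier transform, which is at least $1$ on our ball.
\end{itemize}
As $d\ge2$, for each $1\le i\le M$ there is $z_i\in\R^d$ with Euclidean norm $RM^2$ and first coordinate $RM^2\sqrt{i/M}$. Define
\[
F_i(\Theta)=\frac{Y^m}{R^d}\sum_{x\in\Z^n}f(x)\,\varphi\Big(\frac{x'-z_i}R\Big)\,\psi\big(Y(x''+\Theta x'-w)\big),
\]
and define $F_i^+$ in the same way from $f^+$ and $\psi^+$. Then $F_i\le0$ on $U$, and $|F_i|\le KF_i^+$ everywhere. With $\xi=(\xi',\xi'')=h/(qQ)$, Poisson summation gives
\begin{equation}\label{eq:poisson}
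F_i(\Theta)=\sum_{h\in\Z^n}\widehat f(h)\,e(\xi''\cdot w)\,\widehat\psi\Big(-\frac{\xi''}Y\Big)\int_{\R^d}\varphi\Big(\frac{y-z_i}R\Big)e\big((\xi'-\Theta^{\mathsf T}\xi'')\cdot y\big)\frac{dy}{R^d}.
\end{equation}
Since $R\xi'\in\Z^d$, the terms with $\xi''=0$ contribute exactly $1$. All other nonzero terms have $1/(qQ)\le|\xi''|\ll Y$. Likewise $F_i^+=\int\psi^++E_i$, where $E_i$ collects the terms with $\xi''\ne0$.

\smallskip
\emph{Step 2: the majorant is almost constant.} The term of $E_i$ with index $h$ is $O(|\widehat\varphi(R(\Theta^{\mathsf T}\xi''-\xi'))|)$. Under the measure $\Omega\,d\Theta$, the vector $v=\Theta^{\mathsf T}\xi''/\|\xi''\|$ has density $O((1+|v|)^{-3n})$. Also $R\|\xi''\|\ge1$, and $\widehat\varphi$ decays rapidly. Hence
\begin{align*}
\int\Omega(\Theta)\,\big|\widehat\varphi(R(\Theta^{\mathsf T}\xi''-\xi'))\big|\,d\Theta
&\ll(R|\xi''|)^{-d}\Big(\frac{|\xi''|}{|\xi|}\Big)^{3n}\\
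&\ll(R|\xi|)^{-d}\min\Big(1,\frac Y{|\xi|}\Big)^{2n}.
\end{align*}
Put $X_0=qQY$. Lemma~\ref{lem:majorant} gives, with $X$ running over the powers of $2$,
\[
\int\Omega|E_i|\le N^{O(1)}\sum_XX^{n-1}\Big(1+\frac XQ\Big)\Big(\frac{qQ}{RX}\Big)^d\min\Big(1,\frac{X_0}X\Big)^{2n}.
\]
Since $n-1\ge d$, the terms increase up to $X_0$. After that they decay geometrically. Therefore
\begin{equation}\label{eq:E}
\int\Omega|E_i|\le N^{O(1)}Q^{n-1}Y^{2n}R^{-d}\le N^{O(1)}Y^{2n-dA_0}.
\end{equation}

\smallskip
\emph{Step 3: orthogonality.} For a nonzero matrix $\Xi\in\R^{m\times d}$ with first column $\Xi_1$, put $\kappa(\Xi)=\|\Xi_1\|^2/\|\Xi\|^2$. By \eqref{eq:poisson}, the Fourier transform of $F_i-1$, as a function of $\Theta$, is supported on matrices $\Xi=-\xi''y^{\mathsf T}$ with $|y-z_i|\le R$ and $1/(qQ)\le|\xi''|\ll Y$. These satisfy
\[
M^2\le\|\Xi\|\ll YRM^2,\qquad\kappa(\Xi)=y_1^2/\|y\|^2=i/M+O(M^{-2}).
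\]
Multiplication by $\Omega$ enlarges the support by $O(1)$. So the Fourier transform of $\Omega(1-F_i)$ is supported in
\[
\Gamma_i=\{\Xi:1\le\|\Xi\|\le2^{N^2},\ |M\kappa(\Xi)-i|\le\tfrac14\}.
\]
Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$. Let $\sum_{j\in\Z}\chi_0(2^{-j}\Xi)=1$ be a smooth radial partition of unity, with $\chi_0\ge0$ supported in $\frac12\le\|\Xi\|\le2$. Let $\Pi_i$ be the Fourier multiplier with the real even symbol
\[
\chi(M\kappa(\Xi)-i)\sum_{0\le j\le N^2}\chi_0(2^{-j}\Xi).
\]
This symbol equals $1$ on $\Gamma_i$. The term $j=0$ has derivatives of size $O(M^{md+1})$ up to order $md+1$, so its kernel has $L^1$ norm $O(M^{md+1})$. The other terms are dilates of it. Hence $\|\Pi_i\mathbf 1_U\|_\infty\ll N^2M^{md+1}$. Moreover the $M$ symbols take values in $[0,1]$ and have disjoint supports. By Plancherel's theorem, $\|\Pi_i\mathbf 1_U\|_2\ll M^{-1/2}$ for some $i$.

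For this $i$, the bound $|1-F_i|\ll K+K|E_i|$ gives
\begin{align*}
\vol(U)&\le\int\mathbf 1_U\,\Omega(1-F_i)=\int(\Pi_i\mathbf 1_U)\,\Omega(1-F_i)\\
&\ll KM^{-1/2}+KN^2M^{md+1}\int\Omega|E_i|.
\end{align*}
We have $K=Y^{o(1)}$ and $M=\lceil Y^{7n}\rceil$. So \eqref{eq:E} implies \eqref{eq:U} when $A_0$ is large in terms of $n$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:generic}]
Fix a small rational $\eps>0$. If $\cW$ is star-shaped, put $b=2$. Otherwise put $b=\lceil2/\alpha\rceil+1$, with $\alpha$ as in the definition of a tame window. Let $z$ be a large integer. The set $\bigcup_{k\le z}\partial\cW_k$ is compact and null. So for small $0<\delta<1$, its closed $2\delta$-neighbourhood lies in a finite union $V$ of boxes of arbitrarily small volume.

Let $S$ consist of the $s\in\Z^n$ with $s_\ph\in TD_0$ and $s_\inn\in\cW\cup V$ which, in case $k=\gcd(s)$ lies in $[1,z]$, also satisfy $s_\inn\in\cW_k\cup V$. Put $N=\#S$ and $S_0=\{s\in S:s_\inn\in V\}$. By the density formulas above, we can fix $z$, and then $V$ and $\delta$, so that for large $T$,
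\[
(1-\eps)\theta T^d\le N\le(1+\eps)\theta T^d,\qquad\#S_0\le\frac{\eps N}{b+2}.
\]
By Lemma~\ref{lem:pattern}, $S$ is a pattern.

If $\cW$ is star-shaped, take $q=z!$, $a=0$ and $w=0$. Otherwise, the $2N^{-b}$-neighbourhood of $\partial\cW$ has volume $O(N^{-2})$. So there is $w$ with $|w|\le\delta/2$ such that $w+s_\inn$ avoids this neighbourhood for all $s\in S_0$. Choose distinct primes $p'_s\in(N^{b+1},2N^{b+1}]$ for $s\in S_0$. Let $q=z!\prod p'_s$, and choose $a$ with $z!\mid a$ and $p'_s\mid a+s$ for $s\in S_0$. In both cases $q\le Y$, and $q$ is coprime to $Q$.

Let $x$ be given by Proposition~\ref{prop:hit}. Then $z!\mid x$, $|x_\inn-w|\le N^{-b}$ and $|x_\inn|\le\delta$. We claim that $x_\ph$ is a $T$-hole.

Suppose that $u\in\Z^n$ and that $u_\ph$ is a visible point in $x_\ph+TD_0$. Put $s=u-x$. Since $u_\inn\in\cW$ and $|s_\inn-u_\inn|\le\delta$, we have $s_\inn\in\cW\cup V$. If $k=\gcd(s)\in[1,z]$, then $k\mid u$. In that case $u_\inn\in\cW_{\gcd(u)}\subset\cW_k$, and so $s_\inn\in\cW_k\cup V$. Thus $s\in S$, and $u$ is divisible by the prime $p_s>N$. It now suffices to find a prime $p\mid u$ with $(1-1/p)u_\inn\in\cW$, since this contradicts the visibility of $u_\ph$.

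If $\cW$ is star-shaped, $p_s$ will do. If $s\notin S_0$, then $u_\inn$ is at distance at least $\delta$ from $\partial\cW$, and again $p_s$ will do. In the remaining case $u_\inn$ is at distance at least $N^{-b}$ from $\partial\cW$, and $p'_s$ will do. This proves the claim.

Consequently $\log\rho(T)\le\big(\frac{n-1}d+A\eps+o(1)\big)N\log N$. Since $\log N\sim d\log T$ and $\eps$ is arbitrary, the upper bound follows.
\end{proof}

\subsection{Lower bound on the distance, Theorem \ref{thm:generic}}

Consider a tuple $\mathbf V=(V_1,\dots,V_{z_0})$ of finite, possibly empty, unions of closed rational boxes in $\R^m$, not all of volume zero. There are countably many such tuples. Put
\[
S_T(g)=\bigcup_{k=1}^{z_0}\{s\in\Z^n:\gcd(s)=k,\ s_\inn\in V_k,\ s_\ph\in TD_0\}.
\]

\begin{lem}\label{lem:avoid}
For $\mu$-a.e.\ $g$, every $\mathbf V$, every rational $0<\eps<1$ and all large $T$, the set $S=S_T(g)$ is a pattern. Moreover, with $N=\#S$, every $x\in\cX_\eps(S)$ with $|x_\inn|\le1$ satisfies
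\[
|x|>R_*:=N^{(1-\eps)(n-1)N/d}.
\]
\end{lem}

\begin{proof}
For a.e.\ $g$ we have $N\gg T^d$, so the first claim follows from Lemma~\ref{lem:pattern}.

Fix $\mathbf V$ and $\eps$, and restrict $g$ to a compact set. Then $S_T(g)$ is determined by the signs of $O(T^n)$ affine functions of $g\in\R^{n^2}$. So it takes $T^{O(1)}$ values as $g$ varies. Let $S$ be one of these values which is a pattern of size $N\ge T$.

For a fixed $x$, the set of $g$ with $|x_\inn|\le1$ has measure $O((1+|x|)^{-m})$. Apply Theorem~\ref{thm:count} with $R=2^{-i}R_*\ge1$. The set of $g$ for which some $x\in\cX_\eps(S)$ has $|x|\le R_*$ and $|x_\inn|\le1$ has measure
\[
\ll\sum_RR^{-m}\big(R+R^nR_*^{-d}\big)e^{-N^{1/3}}\ll N^2e^{-N^{1/3}},
\]
because $m\ge1$. The sum of this bound over $S$ and $T$ converges, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:generic}]
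Let $\cW$ be any window, and fix a rational $0<\eps<1$. By \eqref{eq:density} we can choose $\mathbf V$, with each $V_k$ in the interior of $\cW_k$, so that $S=S_T(g)$ has size $N\ge(1-\eps)\theta T^d$ for large $T$. Choose $0<\delta<1$ with $V_k+[-\delta,\delta]^m\subset\cW_k$ for all $k\le z_0$. Let $z>z_0$ be a large constant, and put $q=(z!)^2$.

Since $\pi_\inn(q\cL_g)$ is dense, the set $\Lambda([-\delta,\delta]^m,q\cL_g)$ is relatively dense (see \cite[Chapter 7]{BG}). That is, it meets every cube of some fixed side $C$. Let $y$ be a $(T+C)$-hole. Then $y+CD_0$ contains a point $x_\ph$ with $q\mid x$ and $|x_\inn|\le\delta$, and this point is a $T$-hole.

Let $s\in S$ and $k=\gcd(s)$. For each prime $p\le z$ we have $pk\mid q$. So $x+s\ne0$, and $p$ has the same exponent in $\gcd(x+s)$ as in $k$. On the other hand $\gcd(x+s)\ne k$, because $(x+s)_\inn\in\cW_k$ while $(x+s)_\ph$ is not visible. Hence $x+s$ is divisible by a prime $p>z$.

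If $p$ divides both $x+s$ and $x+s'$, then $(s-s')/p$ is an integer vector whose physical part has norm at most $T/p$ and whose internal part is bounded. So a given $p$ divides $x+s$ for $O((T/p)^d+1)$ points $s\in S$, with a constant independent of $z$. The primes in $(z,N]$ together account for
\[
O\big(T^d/z+N/\log N\big)\le\eta N
\]
points, if $z$ and then $T$ are large. Thus $x\in\cX_\eps(S)$, and Lemma~\ref{lem:avoid} gives $|x|>R_*$. It follows that
\[
\log\rho(T+C)\ge\big((1-\eps)^2(n-1)-o(1)\big)\,\theta\,T^d\log T.
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Holes in the visible points of $\Z^d$}\label{sec:Zd}

\subsection{Notations}

We now use Section~\ref{sec:count} and Definition~\ref{def:A} with $n=d$. Holes are holes of $\Z^d_\vis$. Fix $0<\eps<1$, let $z$ be large in terms of $\eps$, and put $q=z!$. Let $S^-_T$ be the set of primitive vectors in $[0,T]^d$, and let $S^+_T$ be the set of integer vectors in $[0,T]^d$ divisible by no prime $p\le z$. For large $T$ both sets are patterns, and
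\[
\#S_T^-\sim T^d/\zeta(d),\qquad\#S_T^-\le\#S_T^+\le(1+\eps)T^d/\zeta(d).
\]

\begin{lem}\label{lem:Zd}
Let $T$ be large and $x\in q\Z^d$. If $x\in\cA(S_T^+)$, then $x$ is a $T$-hole. If $x$ is a $T$-hole, then $x\in\cX_\eps(S_T^-)$.
\end{lem}

\begin{proof}
The first claim holds because every $x+s$, with $s\in\Z^d\cap[0,T]^d$, is divisible by a prime factor of $q$ or of $Q$. For the second, let $N=\#S^-_T$. For $s\in S_T^-$ the vector $x+s$ is nonzero and has no prime factor $p\le z$. So it has a prime factor $p>z$. The primes in $(z,N]$ account for at most $\sum_{z<p\le N}(T/p+1)^d\le\eta N$ points $s$.
\end{proof}

\subsection{Upper bound along a ray, Theorem \ref{thm:ray}}

Let $N=\#S_T^+$ and $\cA'=\{y\in\Z^d:qy\in\cA(S_T^+)\}$. This set consists of $N!$ classes modulo $Q$. Let $y$ be a uniformly random one of them, and put $\nu(h)=\E\,e(-h\cdot y/Q)$.

\begin{lem}\label{lem:energy}
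For integers $j\ge1$ and $X\ge2$ with $jX\ll Q$, we have
\[
\sum_{h\in\Z^d,\ |h|\le X}|\nu(jh)|^2\le Q^{o(1)}X^{d-1}.
\]
\end{lem}

\begin{proof}
If $\tilde y$ is an independent copy of $y$, the sum is at most $2^d\,\E\prod_i\cF_{2X}(j(y_i-\tilde y_i)/Q)$. By \eqref{eq:fejer}, it suffices to show that $jy/Q$ lies in a given cube of side $1/X$ in $\R^d/\Z^d$ with probability at most $Q^{o(1)}/X$.

Let $Q'=Q/\gcd(j,Q)\gg X$, and let $Q''$ be the largest divisor of $Q'$ smaller than $X$. Then $Q''\ge X/N^2$. Suppose that $jy/Q$ and $j\tilde y/Q$ lie in the cube, and that $y\equiv\tilde y$ modulo $Q/Q''$. Then $j(y-\tilde y)/Q$ belongs to $\Z^d/Q''$ and is within $1/X<1/Q''$ of $\Z^d$. So it is integral, and $y\equiv\tilde y$ modulo $Q'$, hence also modulo $Q$.

Thus a class that falls in the cube is determined by its residue modulo $Q/Q''$. If $Q''$ has $r$ prime factors, there are at most $N^{N-r}$ such residues. The probability is therefore at most $N^{N-r}/N!\le e^NN^{-r}\le(2e\log N)^N/Q''$, as required.
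\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:ray}]
Put $\sigma=\max(3/2,d-1)$ and $R=Q^{\sigma+\eps}$. As in Section~\ref{sec:generic}, choose real Schwartz functions $\psi,\Omega$ on $\R^d$ with compactly supported Fourier transforms, such that $\int\psi=1$, $\psi\le0$ outside $D_0$, $\Omega\ge0$, and $\Omega(\omega)\ge1$ for $\|\omega\|\le2$. Let $\varphi\ge0$ be smooth, supported in $[1,2]$, with integral $1$. For $\omega\in\R^d$ define
\[
F(\omega)=\frac{Q^d}{N!}\int\varphi(\tau)\sum_{y\in\cA'}\psi(R\tau\omega-y)\,d\tau .
\]
If $F(\omega)>0$, then $R\tau\omega\in y+D_0$ for some $\tau\in[1,2]$ and $y\in\cA'$. By Lemma~\ref{lem:Zd}, $qR\tau\omega$ is then a $(T-q)$-hole.

Poisson summation gives
\[
F-1=\sum_{0<|h|\ll Q}\nu(h)\,\widehat\psi(h/Q)\,G_h,\qquad G_h(\omega)=\int\varphi(\tau)\,e(R\tau\,h\cdot\omega/Q)\,d\tau .
\]
Both $\int\Omega|G_h|$ and $\int\Omega|G_h|^2$ are $O(Q/(R|h|))$. Below, $X$ runs over the powers of $2$ with $2\le X\ll Q$.

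If $d=2$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:energy} give
\[
\int\Omega|F-1|\le Q^{o(1)}\sum_X\frac Q{RX}\cdot X\cdot X^{1/2}\le\frac{Q^{3/2+o(1)}}R .
\]

Let $d\ge3$, so that $R\ge Q^{2+\eps}$. Write $h=jh_0$ with $h_0$ primitive and $j\ge1$. If $\int\Omega G_h\overline{G_{h'}}\ne0$, then $|\tau h-\tau'h'|\ll Q/R$ for some $\tau,\tau'\in[1,2]$. So the integral bivector $h\wedge h'$ has norm $O(Q^2/R)<1$, and must vanish. It follows that $h'=j'h_0$ with $1\le j'\le3j$. Each $h$ thus interacts with at most $3j$ frequencies. Using $2|uv|\le|u|^2+|v|^2$ and Lemma~\ref{lem:energy}, we get
\[
\int\Omega|F-1|^2\ll\frac QR\sum_{j|h_0|\ll Q}\frac{|\nu(jh_0)|^2}{|h_0|}
\le\frac{Q^{1+o(1)}}R\sum_X\frac QX\cdot X^{d-2}\le\frac{Q^{d-1+o(1)}}R .
\]

In both cases the set of $\omega$ with $\|\omega\|\le2$ and $F(\omega)\le0$ has volume at most $Q^{-\eps/2}$. This is summable over the integers $T$. By the Borel--Cantelli lemma and polar coordinates, almost every unit vector satisfies
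\[
\log\rho_\omega(T-q)\le(\sigma+\eps+o(1))\log Q\le(\sigma+\eps+o(1))(1+\eps)\log R_T .
\]
Let $\eps\to0$ along a sequence. Since $\rho_\omega$ is nondecreasing, this gives the constant $d(d-1)/\zeta(d)$ for $d\ge3$, and $3/\zeta(2)=18/\pi^2$ for $d=2$.
\end{proof}

\subsection{Lower bound along a ray, and the number of holes}

Now let $S=S^-_{T-q}$ and $N=\#S$, so that $N^N=R_T^{1+o(1)}$. If $y$ is a $T$-hole, then $y+qD_0$ contains a point of $q\Z^d$, and that point is a $(T-q)$-hole. By Lemma~\ref{lem:Zd},
\begin{equation}\label{eq:near}
\text{every $T$-hole lies within distance $q$ of $\cX_\eps(S)$.}
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:ray}]
Put $R_*=N^{(1-\eps)(d-1)N}$. The unit vectors whose ray passes within distance $q$ of a given $x$ have measure $O((1+|x|)^{1-d})$. Apply Theorem~\ref{thm:count} with $R=2^{-i}R_*\ge1$. The unit vectors for which this happens for some $x\in\cX_\eps(S)$ with $|x|\le R_*$ have measure
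\[
\ll\sum_RR^{1-d}\big(R+R^d/R_*\big)e^{-N^{1/3}}\ll N^2e^{-N^{1/3}} .
\]
This is summable over the integers $T$. By \eqref{eq:near}, almost every $\omega$ has $\rho_\omega(T)\ge R_*-q$ for all large integers $T$. Letting $\eps\to0$ along a sequence gives $\log\rho_\omega(T)\ge(d-1-o(1))\log R_T$. This is the lower bound in both parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:number}]
For $1\le R\le R_T^a$, \eqref{eq:near} and Theorem~\ref{thm:count} give
\[
H(R,T)\ll\Big(R+R^dR_T^{-(1-\eps)(d-1)+o(1)}\Big)e^{-N^{1/3}} .
\]
If $a<1$, take $\eps<1-a$. The first term then dominates, and $N^{1/3}\gg T^{2/3}$. This proves (1). If $a>1$, letting $\eps\to0$ gives the upper bound in (2).

For the lower bound in (2), take $\eps<a-1$ and $R=R_T^a$, and let $N=\#S_T^+$ instead. By Lemma~\ref{lem:Zd}, the $T$-holes include $N!=Q^{1+o(1)}$ full residue classes modulo $qQ$, where $qQ\le R_T^{1+\eps+o(1)}\le R$. Hence
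\[
H(R,T)\ge N!\,\Big(\frac R{qQ}\Big)^d\ge R^dR_T^{-(1+\eps)(d-1)+o(1)} .
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
M. Baake and U. Grimm.
\newblock {\em Aperiodic Order. Volume 1: A Mathematical Invitation}.
\newblock Cambridge University Press, 2013.

\bibitem{Cell}
F. Cellarosi.
\newblock Density of large holes among power-free lattice points, 2026.
\newblock arXiv:2609.25457.

\bibitem{Ekedahl}
T. Ekedahl.
\newblock An infinite version of the Chinese remainder theorem.
\newblock {\em Comment. Math. Univ. St. Pauli}, 40:53--59, 1991.

\bibitem{Erdos}
P. Erd\H{o}s.
\newblock On an elementary problem in number theory.
\newblock {\em Canad. Math. Bull.}, 1:5--8, 1958.

\bibitem{GRS}
O. Goldreich, D. Ron, and M. Sudan.
\newblock Chinese remaindering with errors.
\newblock {\em IEEE Trans. Inform. Theory}, 46:1330--1338, 2000.

\bibitem{GMN}
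A. Goodrich, A. Mbirika, and J. Nielsen.
\newblock New methods to find patches of invisible integer lattice points.
\newblock {\em Involve}, 14:283--310, 2021.

\bibitem{GKW}
I. Gringlaz, R. Kumar, and B. Weiss.
\newblock On the error bounds for visible points in some cut-and-project sets, 2025.
\newblock arXiv:2505.02631.

\bibitem{Hooley}
C. Hooley.
\newblock On the distribution of the roots of polynomial congruences.
\newblock {\em Mathematika}, 11:39--49, 1964.

\bibitem{KS}
E. Kowalski and K. Soundararajan.
\newblock Equidistribution from the Chinese Remainder Theorem, 2020.
\newblock arXiv:2003.12965.

\bibitem{LL}
S. Laishram and F. Luca.
\newblock Rectangles of nonvisible lattice points.
\newblock {\em J. Integer Seq.}, 18:Article 15.10.8, 2015.

\bibitem{MS}
J. Marklof and A. Str\"ombergsson.
\newblock Visibility and directions in quasicrystals.
\newblock {\em Int. Math. Res. Not.}, 2015(15):6588--6617, 2015.

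\bibitem{Shamir}
H. Shamir.
\newblock Density and holes of the visible points in certain cut-and-project sets, 2026.
\newblock arXiv:2611.08257.

\bibitem{Siegel}
C. L. Siegel.
\newblock A mean value theorem in geometry of numbers.
\newblock {\em Ann. of Math.}, 46:340--347, 1945.

\end{thebibliography}

\end{document}
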